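\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Palindromes and Skip Letters for Short Rosaries:\\ A Proof of Gupta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rosary of degree $n$ is a circular sequence in which every permutation of $n$ letters can be read as a subsequence within one turn. Gupta conjectured in 1981 that $n^2/2$ elements always suffice, and this was known for even $n$. We prove the conjecture for every $n$, using a single palindromic construction of length $\lfloor n^2/2\rfloor$. For rosaries that may be read in either direction, skip letters reduce the length to $n^2/2-\frac58 n\ln n$ when $n$ is large. We also improve the lower bound for both kinds of rosary.
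\end{abstract}

\noindent
Write a sequence over $A=\{1,2,\dots,n\}$ around a circle. The circular sequence \textit{contains} a permutation of $A$ if the permutation can be read from it as a subsequence, starting at a suitable place and moving clockwise through at most one turn. A circular sequence that contains all permutations of $A$ is a \textit{rosary} of degree $n$, and $r(n)$ denotes the least length of one. For instance, $\langle 1,2,3,2\rangle$ and $\langle 1,2,3,4,1,4,3,2\rangle$ are rosaries of degrees $3$ and $4$. In a \textit{two-way rosary}, each permutation may be read either clockwise or counterclockwise. The least length of a two-way rosary is denoted by $r_2(n)$, so $r_2(n)\le r(n)$.

Gupta [3] introduced rosaries in 1981 as a circular version of the problem of finding a short sequence that has all permutations as subsequences. He conjectured that $r(n)\le n^2/2$ for all $n\ge2$. The conjecture appears in Problem E22 of Guy [4] and in the survey of Engen-Vatter [2]. Lecouturier-Zmiaikou [8] proved it for even $n$. For odd $n$ they obtained $r(n)<n^2/2+n/4-1$, and they gave permutations of $21$ and $33$ letters on which their construction fails when it is shortened to the conjectured length. To our knowledge the odd case has been open since then. Gupta also conjectured that $r_2(n)\le\frac38n^2+\frac12$. Hunter [6] refuted this by showing $r_2(n)\ge n^2/2-n^{7/4+o(1)}$, while the known upper bounds for $r_2(n)$ have the form $n^2/2+O(n)$.

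This paper uses two ideas. The first, which resembles an argument of Tan [11] on the line, is to cut a permutation in two, prove a completeness property in the forward direction only, and obtain the backward direction from a palindromic symmetry. On a circle we are free to choose the cut, and a pigeonhole argument finds a good one. This gives
\[
 r(n)\le\lfloor n^2/2\rfloor\qquad\text{for every } n\ge2,
\]
which is Gupta's conjecture. The second idea, which Tan developed from the construction of Radomirovi\'c [10], is to set aside a few \textit{skip letters} and leave them out of many rounds of the alphabet. On a circle, the choice of starting point lets a permutation avoid nearly all of the gaps. This gives $r_2(n)\le n^2/2-\frac58n\ln n$ for large $n$, which as far as we know is the first saving that grows faster than $n$.

The exact values of $r(n)$ and $r_2(n)$ remain unknown. Going twice around a rosary gives an ordinary sequence with all permutations as subsequences, so the lower bound of Kleitman-Kwiatkowski [7] for such sequences implies $r(n)\ge n^2/2-n^{7/4+o(1)}$, as observed in [8]. We improve this bound and Hunter's to $n^2/2-5n^{3/2}\sqrt{\ln n}$.

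\section{Notations and Basic Results}

Throughout, $n\ge2$. We write $\sigma[i]$ for the $i$th element of a sequence $\sigma$, $\sigma[i,j]$ for the substring from position $i$ to position $j$, and $\overline{\sigma}$ for the reverse of $\sigma$. Concatenation is written $\sigma\cdot\sigma'$, and $\sigma\preceq\sigma'$ means that $\sigma$ is a subsequence of $\sigma'$. A circular sequence is specified by cutting it at some place and writing it as an ordinary sequence $\sigma$. It contains a permutation $\rho$ exactly when some rotation of $\rho$ is a subsequence of $\sigma$.

We extend each permutation $\rho$ to all integer indices by $\rho[i+n]=\rho[i]$. An index $i$ with $1\le i\le n$ is a \textit{descent} if $\rho[i]>\rho[i+1]$, and an \textit{ascent} otherwise. The numbers of descents and ascents are always denoted by $d$ and $e$. Thus $d,e\ge1$ and $d+e=n$, and reversing $\rho$ exchanges $d$ and $e$.

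\begin{definition}
For $N\ge1$, let $\tau_N$ consist of the first $N$ elements of the periodic sequence $\langle1,2,\dots,n,1,2,\dots,n,\dots\rangle$. So $\tau_N[p]\equiv p\pmod n$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $b_1,\dots,b_m$ be letters, and let $z_1,\dots,z_m$ be integers such that $z_i\equiv b_i\pmod n$, $1\le z_1\le n$ and $0<z_{i+1}-z_i<n$. Then $\langle b_1,\dots,b_m\rangle\preceq\tau_N$ if and only if $z_m\le N$.
\end{lemma}

\begin{proof}
If $z_m\le N$, read $b_i$ at position $z_i$. For the converse, note that $z_1$ is the first position of $b_1$ in the periodic sequence, and $z_{i+1}$ is the first position of $b_{i+1}$ after $z_i$. By induction, every reading places $b_i$ at position $z_i$ or later.
\end{proof}

\begin{definition}
A \textit{lift} of a permutation $\rho$ is a sequence of integers $X_i$, indexed by all integers $i$, such that
\[
 X_i\equiv\rho[i]\pmod n\qquad\text{and}\qquad 0<X_{i+1}-X_i<n .
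\]
Given $N$ and an integer $j$, the $j$th \textit{window} of $\rho$ is the set of consecutive indices
\[
 F_j=\{i: jn<X_i\le jn+N\}.
\]
\end{definition}

The difference $X_{i+1}-X_i$ must equal $\rho[i+1]-\rho[i]$ at an ascent and $\rho[i+1]-\rho[i]+n$ at a descent. So a lift exists and is unique up to adding a multiple of $n$, which only renumbers the windows. Adding $n$ consecutive differences gives
\begin{equation}\label{eq:period}
 X_{i+n}=X_i+dn .
\end{equation}
The letters $\rho[i]$ with $i\in F_j$ can be read in order from $\tau_N$, at the positions $X_i-jn$.

\begin{example}\label{ex:seven}
Let $n=7$ and $\rho=\langle1,4,7,3,6,2,5\rangle$, so $d=3$ and $e=4$. A lift is $X_i=3i-2$. For $N=13$, the windows $F_0,F_1,F_2$ carry the letters
\[
 \langle1,4,7,3,6\rangle,\qquad\langle3,6,2,5\rangle,\qquad\langle2,5,1,4\rangle .
\]
Their sizes add up to $13$.
\end{example}

\begin{lemma}\label{lem:count}
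For every permutation, $|F_0|+|F_1|+\dots+|F_{d-1}|=N$.
\end{lemma}

\begin{proof}
Send each pair $(j,i)$ with $0\le j<d$ and $i\in F_j$ to the position $p=X_i-jn$. We show that every $p$ with $1\le p\le N$ is obtained exactly once. Since $\rho$ is a permutation, the indices $i$ with $X_i\equiv p\pmod n$ form one residue class modulo $n$. By \eqref{eq:period}, the corresponding values $X_i$ form one full residue class modulo $dn$. Exactly one of $p,p+n,\dots,p+(d-1)n$ belongs to that class. This determines $j$, and then $i$.
\end{proof}

The following property plays the part that forward completeness plays in [11].

\begin{definition}
The sequence $\tau_N$ is \textit{forward complete for} $\rho$ if some window of $\rho$ has at least $e+1$ indices.
\end{definition}

\begin{theorem}\label{thm:forward}
If $N>de$, then $\tau_N$ is forward complete for $\rho$. In particular, if $N>\lfloor n^2/4\rfloor$, then $\tau_N$ is forward complete for every permutation.
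\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}, one of $F_0,\dots,F_{d-1}$ has size at least $N/d>e$. Also $de\le\lfloor n^2/4\rfloor$, because $d$ and $e$ are integers with sum $n$.
\end{proof}

\section{Palindromic Rosaries}

The rosaries of Lecouturier-Zmiaikou [8] consist of increasing rounds of the alphabet followed by decreasing rounds, and their proof averages over groups of consecutive monotone runs of a permutation. We keep both features. For odd $n$ they place one incomplete round on the increasing side only. Here the incomplete round is mirrored along with everything else. The symmetry turns the count of Lemma \ref{lem:count} into an exact test for containment.

\begin{definition}
For $N\ge2$, let $\Pi_N$ be the circular sequence
\[
 \Pi_N=\tau_N\cdot\overline{\tau_N[2,N-1]} .
\]
It runs along $\tau_N$ and comes back without repeating the two end elements, so its length is $2N-2$.
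\end{definition}

\begin{example}
For $n=5$ and $N=7$, and for $n=7$ and $N=13$, we get the following. The two turning points are in bold.
\begin{gather*}
 \Pi_7=\langle\mathbf1,2,3,4,5,1,\mathbf2,1,5,4,3,2\rangle,\\
 \Pi_{13}=\langle\mathbf1,2,3,4,5,6,7,1,2,3,4,5,\mathbf6,5,4,3,2,1,7,6,5,4,3,2\rangle .
\end{gather*}
When $4$ divides $n$ and $N=n^2/4+1$, the sequence $\Pi_N$ is the rosary given in [8].
\end{example}

The next theorem is the main step. Once the forward half has taken $e+1$ consecutive letters of a permutation, the backward half always has room for the rest.

\begin{theorem}\label{thm:mirror}
The circular sequence $\Pi_N$ contains $\rho$ if and only if $\tau_N$ is forward complete for $\rho$.
\end{theorem}

\begin{proof}
We first make a calculation for an arbitrary window $F_j$ with $|F_j|<n$. Let $f$ be the least index with $X_f>jn$, let $g$ be the least index with $X_g>jn+N$, and put $h=f+n-1$. Then $F_j=\{f,\dots,g-1\}$, and $\rho[g,h]$ consists of the remaining $n-|F_j|$ letters. For $g\le i\le h$ define
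\[
 q_i=X_i-jn+(h-i+1-d)n .
\]
Clearly $q_i\equiv\rho[i]\pmod n$, and
\begin{equation}\label{eq:step}
 0<q_i-q_{i+1}=n-(X_{i+1}-X_i)<n\qquad(g\le i<h).
\end{equation}
By \eqref{eq:period} we have $X_h=X_{f-1}+dn$, so $q_h=X_{f-1}-jn+n$. Since $X_{f-1}\le jn$ and $X_{f-1}\ge X_f-(n-1)\ge jn-n+2$, it follows that
\begin{equation}\label{eq:last}
 2\le q_h\le n .
\end{equation}
Finally, $h-g+1=n-|F_j|$ and $n-d=e$ give
\begin{equation}\label{eq:first}
 q_g=X_g-jn+(e-|F_j|)\,n .
\end{equation}

Suppose now that $|F_j|\ge e+1$ for some $j$. If $|F_j|\ge n$, then a whole rotation of $\rho$ is a subsequence of $\tau_N$, and we are done. Otherwise use the calculation above. We have $X_g\le X_{g-1}+n-1\le jn+N+n-1$, so \eqref{eq:first} gives $q_g\le N-1$. Together with \eqref{eq:step} and \eqref{eq:last}, this shows
\[
 N-1\ge q_g>q_{g+1}>\dots>q_h\ge2 .
\]
Hence $\rho[g,h]\preceq\overline{\tau_N[2,N-1]}$. Also $\rho[f,g-1]\preceq\tau_N$. So the rotation $\rho[f,h]$ is a subsequence of $\Pi_N$.

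Conversely, suppose that $\Pi_N$ contains $\rho$ but every window has at most $e$ indices. There are indices $u\le v\le u+n-1$ such that
\[
 \rho[u,v]\preceq\tau_N\qquad\text{and}\qquad\rho[v+1,u+n-1]\preceq\overline{\tau_N},
\]
where the second piece may be empty. (If a rotation of $\rho$ is read entirely in the backward half, take $v=u$. This is allowed because every letter of the backward half occurs in $\tau_N$.) Choose $j$ with $1\le X_u-jn\le n$. Lemma \ref{lem:greedy} gives $X_v-jn\le N$, so $u,\dots,v\in F_j$. As $|F_j|\le e<n$, the calculation applies to $F_j$, and $v+1\le g\le h\le u+n-1$. Therefore $\langle\rho[h],\dots,\rho[g]\rangle\preceq\tau_N$. By \eqref{eq:step} and \eqref{eq:last}, we may apply Lemma \ref{lem:greedy} to $q_h,\dots,q_g$, and we get $q_g\le N$. But \eqref{eq:first} gives $q_g\ge X_g-jn>N$, a contradiction.
\end{proof}

\begin{example}
In Example \ref{ex:seven}, the window $F_0$ has $e+1=5$ indices. The letters $1,4,7,3,6$ are read going forward at positions $1,4,7,10,13$ of $\tau_{13}$. The letters $2,5$ are read going backward at positions $9,5$.

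For $n=21$, the permutation
\[
 \langle1,5,4,3,18,17,19,20,21,6,9,8,7,12,11,10,13,14,15,16,2\rangle
\]
is used in [8] to show that a version of their construction with length $221$ fails. It has $d=10$ and $e=11$. Its last twelve letters are read in $\tau_{111}$ going forward at positions
\[
 6,9,29,49,54,74,94,97,98,99,100,107,
\]
and its first nine letters are read going backward at positions
\[
 106,89,88,87,81,80,61,41,21 .
\]
So it is contained in $\Pi_{111}$, which has length $220$.
\end{example}

\begin{theorem}\label{thm:threshold}
The circular sequence $\Pi_N$ is a rosary of degree $n$ if and only if $N>\lfloor n^2/4\rfloor$.
\end{theorem}

\begin{proof}
If $N>\lfloor n^2/4\rfloor$, combine Theorems \ref{thm:forward} and \ref{thm:mirror}. If $N\le\lfloor n^2/4\rfloor$, then by Theorem \ref{thm:mirror} it is enough to find a permutation whose windows all have at most $e$ indices.

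For odd $n$, put $X_i=i(n-1)/2$. This is the lift of a permutation, since $(n-1)/2$ is coprime to $n$. By \eqref{eq:period} we have $d=(n-1)/2$, and so $N\le de$. Any $de$ consecutive integers include exactly $e$ multiples of $d$.

For $n=2m$, take $\rho=\langle1,m+1,2,m+2,\dots,m,2m\rangle$, for which $d=e=m$ and $N\le m^2$. The lift with $X_1=1$ satisfies $X_i=(i-1)m+\lceil i/2\rceil$ for $1\le i\le n$. By \eqref{eq:period}, it follows that $(i-1)m<X_i\le im$ for every integer $i$. Hence $F_j\subseteq\{2j+1,\dots,2j+m\}$.
\end{proof}

\section{Skip Letters}

We turn to two-way rosaries. A permutation or its reverse has at most $\lfloor n/2\rfloor$ descents, so $\lfloor n/2\rfloor$ copies of $\langle1,\dots,n\rangle$ form a two-way rosary. A permutation can be read from it starting in any of the copies. We spend this freedom on omitting letters.

\begin{definition}
Let $1\le k\le n$, and call the members of $S=\{n-k+1,\dots,n\}$ \textit{skip letters}. A \textit{round} is an increasing sequence over $A$ that includes every letter outside $S$. In a list of rounds $\sigma_0,\dots,\sigma_{R-1}$, subscripts are taken modulo $R$.

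A \textit{schedule} is a function $\delta:S\to\{0,1,\dots,\lfloor n/2\rfloor-1\}$. Given a schedule, we list the skip letters as $x_1,\dots,x_k$ in nondecreasing order of $\delta$, with ties listed in increasing order. The list of rounds \textit{serves $\delta$ with delay at most $y$} if there are integers $j$ and $0\le c_1\le\dots\le c_k\le y$ such that $x_s$ occurs in $\sigma_{j+\delta(x_s)+c_s}$ for every $s$.
\end{definition}

\begin{lemma}\label{lem:serve}
Let $y\ge0$ be an integer and $R=\lfloor n/2\rfloor+y$. If a list of $R$ rounds serves every schedule with delay at most $y$, then the circular sequence $\sigma_0\cdot\sigma_1\cdots\sigma_{R-1}$ is a two-way rosary.
\end{lemma}

\begin{proof}
Let $\rho$ be a permutation. After reversing it if necessary, we have $d\le\lfloor n/2\rfloor$. After a rotation, $\rho$ is a concatenation $P_0\cdots P_{d-1}$ of increasing runs. For each letter $a$, let $\delta(a)$ be the subscript of the run that includes $a$. The restriction of $\delta$ to $S$ is a schedule, and $x_1,\dots,x_k$ is the order of the skip letters in $\rho$. Choose $j,c_1,\dots,c_k$ for this schedule.

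Put $c(a)=c_s$ if $x_s$ is the last skip letter at or before $a$ in $\rho$, and put $c(a)=0$ if there is no such letter. Read $a$ in round $j+\delta(a)+c(a)$, where it does occur. The round number never decreases along $\rho$. Two consecutive letters with the same round number belong to the same run, so they occur in that round in the right order. All round numbers lie between $j$ and $j+d-1+y\le j+R-1$, so the reading takes at most one turn.
\end{proof}

Our first construction is explicit and needs no delay. Binary digits are numbered from $0$, beginning with the least significant.

\begin{theorem}\label{thm:binary}
Let $k\ge1$ and suppose that $2^k$ divides $R=\lfloor n/2\rfloor$. For $0\le i<R$ and $0\le s<k$, omit the skip letter $n-s$ from $\sigma_i$ exactly when binary digit $s$ of $i$ is $1$. The result is a two-way rosary of length $R(n-k/2)$.
\end{theorem}

\begin{proof}
Given a schedule $\delta$, choose the digits $0,1,\dots,k-1$ of $j$ in that order. Digit $s$ of $j+\delta(n-s)$ depends only on digits $0,\dots,s$ of $j$, and it changes when digit $s$ of $j$ is changed. So we can make it $0$ for every $s$. Reduction modulo $R$ does not affect these digits. Thus $\delta$ is served with delay $0$, and Lemma \ref{lem:serve} applies. Each skip letter is omitted from half of the rounds, which gives the length.
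\end{proof}

\begin{example}
For $n=8$ and $k=2$, the rounds are as follows, with the skip letters in bold.
\begin{align*}
 \sigma_0&=\langle1,2,3,4,5,6,\mathbf7,\mathbf8\rangle, &
 \sigma_1&=\langle1,2,3,4,5,6,\mathbf7\rangle,\\
 \sigma_2&=\langle1,2,3,4,5,6,\mathbf8\rangle, &
 \sigma_3&=\langle1,2,3,4,5,6\rangle .
\end{align*}
The permutation $\langle2,5,3,8,1,6,4,7\rangle$ has $\delta(8)=1$ and $\delta(7)=3$. The proof selects $j=1$, and the four runs are read in $\sigma_1,\sigma_2,\sigma_3,\sigma_0$. In general, for $n=2^{k+1}$ the length is $n^2/2-\frac14n(\log_2n-1)$.
\end{example}

More can be saved, and for all large $n$, by using more skip letters, omitting each one rarely, and allowing a small delay. The proof below is related to the known fact that translates of a random set cover a cyclic group inefficiently; see Bollob\'as-Janson-Riordan [1].

\begin{lemma}\label{lem:random}
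Let $\mu=2.09\ln n$, $y=\lfloor\mu/5\rfloor$ and $R=\lfloor n/2\rfloor+y$. For all large $n$, there is a list of $R$ rounds that serves every schedule with delay at most $y$ and omits at least $\mu R-n$ elements in total.
\end{lemma}

\begin{proof}
Take $k=\lceil(\ln n)^2\rceil$ skip letters and put $\varphi=\mu/k$. Omit each skip letter from each round independently with probability $\varphi$.

Fix a schedule $\delta$. The \textit{trial at $j$} starts with $c_0=0$. For $s=1,\dots,k$, it takes $c_s$ to be the least $c$ with $c_{s-1}\le c\le y$ such that $x_s$ occurs in $\sigma_{j+\delta(x_s)+c}$, and it fails if there is no such $c$. If some trial succeeds, then $\delta$ is served with delay at most $y$.

For each $s$, the trial at $j$ looks for $x_s$ only in the $y+1$ rounds that begin with round $j+\delta(x_s)$. Put $J=\lfloor R/(y+1)\rfloor$. The trials at $j=0,y+1,\dots,(J-1)(y+1)$ then depend on disjoint sets of random choices, so they are independent.

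Let $p$ be the probability that one trial succeeds. For each $y$-element set $T\subseteq\{1,\dots,k\}$, consider the event that $c_s-c_{s-1}$ is $1$ for $s\in T$ and $0$ for $s\notin T$. It prescribes $y$ omissions and $k$ occurrences, all for different pairs of a letter and a round. These events are disjoint, and the trial succeeds on each. Hence
\[
 p\ge\binom ky\varphi^y(1-\varphi)^k\ge\frac{\mu^y}{y!}\Bigl(1-\frac yk\Bigr)^y(1-\varphi)^k .
\]
Both $y^2/k$ and $k\varphi^2$ are bounded, and $y=\mu/5+O(1)$. Stirling's formula therefore gives
\[
 \ln p\ge y\ln\frac\mu y+y-\mu-O(\ln\ln n)=-\frac{4-\ln5}{5}\,\mu-O(\ln\ln n).
\]
Since $2.09\,(4-\ln5)/5<0.9993$ and $J$ has order $n/\ln n$, we have $pJ\ge n^{0.0005}$ for large $n$. There are at most $n^k$ schedules. So the probability that some schedule is not served is at most
\[
 n^k(1-p)^J\le\exp\bigl(k\ln n-n^{0.0005}\bigr),
\]
which tends to $0$.

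The number of omitted elements is binomial, with mean $\mu R$ and variance at most $\mu R=O(n\ln n)$. By Chebyshev's inequality, it is at least $\mu R-n$ with probability tending to $1$. For large $n$, some outcome has both required properties.
\end{proof}

\section{Size of Rosaries}

It remains to count elements. The first result is Gupta's conjecture.

\begin{theorem}\label{thm:gupta}
For every $n\ge2$, we have $r(n)\le\lfloor n^2/2\rfloor$.
\end{theorem}

\begin{proof}
Let $N=\lfloor n^2/4\rfloor+1$. By Theorem \ref{thm:threshold}, $\Pi_N$ is a rosary. Its length $2\lfloor n^2/4\rfloor$ is $n^2/2$ for even $n$ and $(n^2-1)/2$ for odd $n$.
\end{proof}

For $n=7$, $9$, $21$ and $33$, this gives lengths $24$, $40$, $220$ and $544$. The rosaries of [8] have lengths $25$, $41$, $224$ and $551$.

\begin{theorem}\label{thm:twoway}
For all large $n$, we have $r_2(n)\le\frac12n^2-\frac58n\ln n$.
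\end{theorem}

\begin{proof}
By Lemmas \ref{lem:serve} and \ref{lem:random}, there is a two-way rosary of length at most $nR-\mu R+n$. Since $(n-1)/2\le R\le n/2+\mu/5$, this is at most
\[
 \frac{n^2}2+\frac{\mu n}5-\frac{\mu(n-1)}2+n=\frac{n^2}2-0.627\,n\ln n+O(n),
\]
and $0.627>5/8$.
\end{proof}

We finish with the lower bound. The method is that of Hunter [6], who follows the greedy reading of a random permutation and bounds the cost of each step by a rank. The exponent improves because the events we need to exclude only have to be polynomially unlikely. We use two standard inequalities, each valid for $t>0$.
\begin{enumerate}
 \item[(a)] The average of a uniformly random $m$-element subset of $\{1,\dots,n\}$ is at most $(n+1)/2-t$ with probability at most $\exp(-2mt^2/n^2)$ (Hoeffding [5]).
 \item[(b)] Suppose that each of $n$ martingale differences lies, given the past, in an interval of length $n$. Then their sum is at most $-t$ with probability at most $\exp(-2t^2/n^3)$ (the Azuma-Hoeffding inequality; see McDiarmid [9]).
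\end{enumerate}

\begin{theorem}\label{thm:lower}
For every $n\ge2$, we have $r(n)\ge r_2(n)\ge\frac12n^2-5n^{3/2}\sqrt{\ln n}$.
\end{theorem}

\begin{proof}
The bound is negative for $n\le3$, so assume $n\ge4$. Let $\sigma$ be a shortest two-way rosary, cut open at some place. Its length $l$ is at most $n^2/2$ by Theorem \ref{thm:gupta}. Each class of permutations under rotation and reversal has at most $2n$ members, and at least one of them is a subsequence of $\sigma$. So a uniformly random permutation $\rho$ satisfies $\rho\preceq\sigma$ with probability at least $1/(2n)$.

Repeat $\sigma$ periodically. For $p\ge0$, order the letters by their first occurrence after position $p$, and let $\kappa_p(a)$ be the rank of $a$ in this order. Then $\kappa_p$ is a bijection from $A$ to $\{1,\dots,n\}$ that depends only on $p$ modulo $l$. Put $p_0=0$, and let $p_i$ be the first position of $\rho[i]$ after $p_{i-1}$. We have $\rho\preceq\sigma$ exactly when $p_n\le l$. Moreover,
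\[
 p_n\ge\sum_{i=1}^nK_i,\qquad\text{where }K_i=\kappa_{p_{i-1}}(\rho[i]).
\]
Let $M_i$ be the expectation of $K_i$ given $\rho[1,i-1]$. It is the average of $\kappa_{p_{i-1}}$ over the set $U_i=\{\rho[i],\dots,\rho[n]\}$.

For fixed $i$, the set $U_i$ is a uniformly random subset of $A$ of size $m=n-i+1$. For fixed $p$, inequality (a) shows that the average of $\kappa_p$ over $U_i$ is at most
\[
 \frac{n+1}2-n\sqrt{\frac{5\ln n}{2m}}
\]
with probability at most $n^{-5}$. Take a union bound over the $n$ values of $i$ and the $l$ residues of $p$, and use $\sum_{m=1}^nm^{-1/2}\le2\sqrt n$. Outside an event of probability at most $1/(2n^2)$, we obtain
\[
 \sum_{i=1}^nM_i\ge\frac{n(n+1)}2-\sqrt{10}\,n^{3/2}\sqrt{\ln n}.
\]
By (b), outside an event of probability at most $1/n^2$ we also have
\[
 \sum_{i=1}^n(K_i-M_i)\ge-n^{3/2}\sqrt{\ln n}.
\]
Since $3/(2n^2)<1/(2n)$, some permutation $\rho\preceq\sigma$ satisfies both inequalities. For this permutation, $l\ge p_n\ge n^2/2-(1+\sqrt{10})\,n^{3/2}\sqrt{\ln n}$.
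\end{proof}

The bound of Theorem \ref{thm:gupta} is the best possible for the family $\Pi_N$, by Theorem \ref{thm:threshold}. It is not always the value of $r(n)$, since $r(6)\le17$ and $r(8)\le31$ by [8]. That paper asks whether $r(n)<n^2/2$ for infinitely many even $n$, and we leave this question open.

\begin{thebibliography}{11}

\bibitem{bjr} B. Bollob\'as, S. Janson and O. Riordan, On covering by translates of a set, \textit{Random Structures Algorithms} 38 (2011), 33--67.

\bibitem{ev} M. Engen and V. Vatter, Containing all permutations, \textit{Amer. Math. Monthly} 128 (2021), 4--24.

\bibitem{gupta} H. Gupta, On permutation-generating strings and rosaries, in \textit{Combinatorics and Graph Theory}, Lecture Notes in Math. 885, Springer, 1981, 272--275.

\bibitem{guy} R. K. Guy, \textit{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

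\bibitem{hunter} Z. Hunter, An asymptotically tight lower bound for superpatterns with small alphabets, \textit{Combinatorial Theory} 3(2) (2023), \#1; arXiv:2108.05474.

\bibitem{kk} D. J. Kleitman and D. J. Kwiatkowski, A lower bound on the length of a sequence containing all permutations as subsequences, \textit{J. Combin. Theory Ser. A} 21 (1976), 129--136.

\bibitem{lz} E. Lecouturier and D. Zmiaikou, On a conjecture of H. Gupta, \textit{Discrete Math.} 312 (2012), 1444--1452; arXiv:1009.5106.

\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in \textit{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{rad} S. Radomirovi\'c, A construction of short sequences containing all permutations of a set as subsequences, \textit{Electron. J. Combin.} 19(4) (2012), \#P31.

\bibitem{tan} O. Tan, Skip letters for short supersequence of all permutations, arXiv preprint, January 2022.

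\end{thebibliography}

\end{document}
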